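\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\FR{\mathcal{F}}
\newcommand\id{\mathrm{id}}

\begin{document}

\title{cb-frames by connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{completely bounded approximation property, cb-basis, cb-frame, operator space}

\begin{abstract}
We give a short proof of the theorem of Liu and Ruan that three properties of a separable operator space are equivalent: the completely bounded approximation property, the existence of a cb-frame, and being completely isomorphic to a completely complemented subspace of an operator space with a cb-basis. The frame is obtained from the fact that a convex set is connected, and the space with a basis is a space of convergent sequences. The proof loses nothing in the constants. We also recover the cb-frame of Liu and Ruan for $C_r^*(\F_2)$, now with completely contractive partial sums, and give a short proof that some separable operator space embeds in no space with a cb-basis.
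\end{abstract}

\maketitle

\section{Introduction}

Following Junge, Nielsen, Ruan and Xu \cite{JNRX}, we call a Schauder basis of an operator space a \emph{cb-basis} if its partial sum projections $P_m$ satisfy $\sup_m\|P_m\|_{cb}<\infty$, and a \emph{cc-basis} if every $P_m$ is a complete contraction. An operator space $X$ has the \emph{$K$-CBAP}, where $K\ge1$, if $\id_X$ is a pointwise limit of finite-rank maps of cb-norm at most $K$. It has the \emph{completely bounded approximation property} (\emph{CBAP}) if this holds for some $K$. A cb-basis gives the CBAP. The converse fails for separable spaces by Szarek's example \cite{Sz}, and Guillot and Cutrona \cite{GC} have shown that it fails even for Hilbertian ones.

Liu and Ruan \cite{LR} found that the converse does hold for frames. For $x\in X$ and $f\in X^*$, let $x\otimes f$ be the map $z\mapsto f(z)x$. A sequence $(x_n,f_n)$ in $X\times X^*$ is a \emph{cb-frame} if the maps
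\[
S_m=\sum_{n=1}^m x_n\otimes f_n
\]
converge pointwise to $\id_X$ and $\sup_m\|S_m\|_{cb}<\infty$. We call this supremum the \emph{constant} of the frame. The main theorem of \cite{LR} says that, for separable $X$, the CBAP is equivalent to the existence of a cb-frame, and also to $X$ being completely isomorphic to a completely complemented subspace of a space with a cb-basis. Its Banach space predecessors are due to Pe{\l}czy\'nski \cite{Pe}, Johnson, Rosenthal and Zippin \cite{JRZ}, and Casazza, Han and Larson \cite{CHL}.

The frame in \cite{LR} is built by Pe{\l}czy\'nski's method. One telescopes an approximating sequence, splits each difference into rank-one maps by means of an Auerbach basis, and repeats the resulting block many times with small weights. The partial sums that end inside a block must then be estimated, both for boundedness and for convergence. For Banach spaces, Bao, Liu and Shen \cite[Section 2]{BLS} run the same construction with arbitrary bases and more repetitions, and obtain the constant $K+\varepsilon$. The bound $K+\varepsilon$ for the complemented embedding is due to Mujica and Vieira \cite{MV}.

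Our proof needs no bases of finite-dimensional spaces, no repeated blocks and neither of these estimates. We regard a frame as a walk from $0$ towards $\id_X$ by steps of rank one. The maps that approximate $\id_X$ to a given accuracy and have cb-norm less than $K$ form a convex open set, and inside such a set one can walk from any point to any other, because the set is connected. The model for this argument is the textbook proof that a plane domain is polygonally connected; we know of no earlier use of it for frames. For the embedding we keep the classical norm used in \cite{Pe,CHL,LR}, the supremum of the partial sums, but we realize the space inside $\ell_\infty(X)$. There are then no matrix norm axioms to check, and no need for Ruan's representation theorem, a completion or a basis criterion.

In Section 2 we illustrate rank-one walks on $C_r^*(\F_2)$. Section 3 contains the whole proof of the main theorem, in Theorems \ref{th:frame} and \ref{th:basis}, and is independent of the other sections. It gives the constant $K$ in place of $K+\varepsilon$. In Section 4 we show that the full group $C^*$-algebra $C^*(\F_2)$ embeds in no operator space with a cb-basis.

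Throughout, operator spaces are complete and nonzero, and finite-rank maps are bounded. Every functional $f$ satisfies $\|f\|_{cb}=\|f\|$ (see \cite{ER}), so
\begin{equation}\label{eq:rankone}
\|x\otimes f\|_{cb}=\|x\|\,\|f\|.
\end{equation}

\section{A cb-frame for $C_r^*(\F_2)$}

Let $\lambda$ be the left regular representation of the free group $\F_2$, and let $\delta_s$ be the norm-one functional on $C_r^*(\F_2)$ that reads off the coefficient of $\lambda_s$. The following is \cite[Theorem 2.1]{LR}, with the constant improved to $1$.

\begin{theorem}\label{th:free}
There are a surjection $\varphi:\N\to\F_2$ and numbers $a_n>0$ such that $\sum_{\varphi(n)=s}a_n=1$ for every $s\in\F_2$, and $(\lambda_{\varphi(n)},a_n\delta_{\varphi(n)})$ is a cb-frame for $C_r^*(\F_2)$ with constant $1$.
\end{theorem}

Write $M_\psi$ for the multiplier $\lambda_s\mapsto\psi(s)\lambda_s$. If $\psi$ is finitely supported, then $M_\psi=\sum_s\psi(s)\lambda_s\otimes\delta_s$, so $\|M_\psi\|_{cb}\le\|\psi\|_1$ by \eqref{eq:rankone}. As in \cite{LR}, we use two facts about the word length $|s|$. For $0<r<1$, the multiplier by $r^{|s|}$ is unital and completely positive \cite{Ha1}. For $d\ge1$, the multiplier by the indicator function of $\{|s|=d\}$ has cb-norm at most $2d$ (see \cite{Bu,Pi}).

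\begin{proof}[Proof of Theorem \ref{th:free}]
By these facts, the multiplier by $r^{|s|+1}$ has cb-norm $r<1$ and is the cb-norm limit of its truncations to the balls $\{|s|\le m\}$. Take $r_k\uparrow1$, and let $\psi_k$ be the truncation of $r_k^{|s|+1}$ to a ball whose radius increases fast enough with $k$. This gives finitely supported functions
\[
0=\psi_0\le\psi_1\le\psi_2\le\cdots,\qquad \psi_k\to1\ \text{pointwise},\qquad \|M_{\psi_k}\|_{cb}<1.
\]
On the segment from $\psi_k$ to $\psi_{k+1}$, the cb-norm of the multiplier is at most some $c_k<1$, by convexity. Cut this segment into finitely many pieces of $\ell_1$-length less than $1-c_k$. After inserting the cut points in the sequence and renumbering, we have in addition
\begin{equation}\label{eq:fine}
\|M_{\psi_k}\|_{cb}+\|\psi_{k+1}-\psi_k\|_1<1\qquad(k\ge0).
\end{equation}

List the points of the support of $\psi_1-\psi_0$, then those of the support of $\psi_2-\psi_1$, and so on, as $\varphi(1),\varphi(2),\dots$. Let $a_n>0$ be the value at $\varphi(n)$ of the corresponding difference. The partial sums are
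\[
S_m=M_{\theta_m},\qquad\text{where}\quad \theta_m(s)=\sum_{n\le m,\ \varphi(n)=s}a_n .
\]
Each $\theta_m$ satisfies $\psi_k\le\theta_m\le\psi_{k+1}$ for some $k$, so $\|S_m\|_{cb}<1$ by \eqref{eq:fine}. Moreover, $\theta_m$ increases pointwise to $1$. Hence $\varphi$ is onto, $\sum_{\varphi(n)=s}a_n=1$, and $S_m\lambda_s\to\lambda_s$ for every $s$. Since the $S_m$ are contractions, they converge pointwise to the identity.
\end{proof}

\section{CBAP, cb-frames and complemented embeddings}

We prove the two equivalences of the main theorem in turn. They contain Theorems 3.1 and 3.2 of \cite{LR}.

\begin{theorem}\label{th:frame}
Let $X$ be a separable operator space and $K\ge1$. Then $X$ has the $K$-CBAP if and only if it has a cb-frame with constant at most $K$.
\end{theorem}

Let $\FR(X)$ be the space of finite-rank maps on $X$, equipped with the projective norm
\[
\nu(A)=\inf\Big\{\sum_{j=1}^d\|x_j\|\,\|f_j\| \ :\ d\in\N,\ A=\sum_{j=1}^d x_j\otimes f_j\Big\}.
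\]
By \eqref{eq:rankone}, $\|A\|\le\|A\|_{cb}\le\nu(A)$. A \emph{walk} is a sequence in $\FR(X)$, with at least two terms, in which consecutive terms differ by a map of rank at most one.

\begin{lemma}\label{le:walk}
Any two points of a convex open set $U\subset\FR(X)$ are joined by a finite walk in $U$.
\end{lemma}

\begin{proof}
Being joined by a finite walk in $U$ is an equivalence relation on $U$. Given $A\in U$, take an open ball about $A$, of radius $\varepsilon$ say, that lies in $U$. By the definition of $\nu$, every point of this ball has the form $A+\sum_{j=1}^d x_j\otimes f_j$ with $\sum_j\|x_j\|\,\|f_j\|<\varepsilon$. Adding the terms one at a time, we walk from $A$ to that point without leaving the ball. So the equivalence classes are open. Since $U$ is connected, there is only one class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:frame}]
The partial sums of a cb-frame with constant at most $K$ witness the $K$-CBAP. Conversely, suppose that $X$ has the $K$-CBAP, and let $(z_i)_{i\ge1}$ be dense in $X$. Put $U_0=\{A\in\FR(X):\|A\|_{cb}<K\}$ and
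\[
U_k=\{A\in U_0:\ \|Az_i-z_i\|<1/k\ \text{ for } i\le k\}\qquad(k\ge1).
\]
These sets are convex, open and decreasing. They are nonempty: the $K$-CBAP gives a finite-rank $\Phi$ with $\|\Phi\|_{cb}\le K$ and $\|\Phi z_i-z_i\|<1/k$ for $i\le k$, and then $t\Phi\in U_k$ for $t<1$ close to $1$.

Choose $A_k\in U_k$, with $A_0=0$. By Lemma \ref{le:walk} we can walk from $A_k$ to $A_{k+1}$ inside $U_k$. Placed end to end, these walks form an infinite walk $0=S_0,S_1,S_2,\dots$ in $U_0$ which, for each $k$, eventually stays in $U_k$. Thus $\|S_m\|_{cb}<K$ for all $m$, and $S_mz_i\to z_i$ for all $i$. It follows that $S_m\to\id_X$ pointwise. Writing $S_n-S_{n-1}=x_n\otimes f_n$, we obtain the required cb-frame.
\end{proof}

An operator space $X$ is completely isomorphic to a completely complemented subspace of $Y$ exactly when there are completely bounded maps $T:X\to Y$ and $Q:Y\to X$ with $QT=\id_X$. The subspace is then $T(X)$, and the projection is $TQ$.

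\begin{theorem}\label{th:basis}
An operator space $X$ has a cb-frame if and only if it is completely isomorphic to a completely complemented subspace of an operator space $Y$ with a cb-basis. If the frame has constant at most $K$, we can arrange that $Y$ has a cc-basis, $\|T\|_{cb}\le K$ and $\|Q\|_{cb}\le1$.
\end{theorem}

\begin{proof}
Suppose that $Y$ has a cb-basis $(e_n)$, with coordinate functionals $e_n^*$, and that $T,Q$ are as above. Then $(Qe_n,\,e_n^*\circ T)$ is a cb-frame for $X$, since its partial sums are $QP_mT$.

Conversely, let $(x_n,f_n)$ be a cb-frame with constant at most $K$. We may assume that every $x_n$ is nonzero, since a pair $(0,f_n)$ can be replaced by $(x,0)$ with $x\ne0$. If $X\subset B(H)$, the space $\ell_\infty(X)$ of bounded sequences is an operator space of block diagonal operators on $\ell_2(H)$. The norm of a matrix over $\ell_\infty(X)$ is the supremum of the norms of its coordinates. With the convention $y_0=0$, consider the closed subspace
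\[
Y=\big\{y=(y_n)_{n\ge1}\in\ell_\infty(X):\ (y_n)\text{ converges, and } y_n-y_{n-1}\in\C x_n\text{ for all }n\big\}.
\]
Define $T:X\to Y$, $Q:Y\to X$ and $P_m:Y\to Y$ by
\[
Tx=(S_nx)_{n\ge1},\qquad Qy=\lim_n y_n,\qquad P_my=(y_1,\dots,y_{m-1},y_m,y_m,\dots).
\]
Then $QT=\id_X$. Since matrix norms are computed coordinatewise, $\|T\|_{cb}\le K$, $\|Q\|_{cb}\le1$ and $\|P_m\|_{cb}\le1$.

It remains to see that the $P_m$ are the projections of a basis. Let $e_n=(0,\dots,0,x_n,x_n,\dots)$, with the first $x_n$ in position $n$. For $y\in Y$, write $y_n-y_{n-1}=\alpha_nx_n$. Then
\[
\sum_{n=1}^m\alpha_ne_n=P_my\qquad\text{and}\qquad \|y-P_my\|=\sup_{n>m}\|y_n-y_m\|\longrightarrow0,
\]
so $y=\sum_n\alpha_ne_n$. Any expansion $y=\sum_n\beta_ne_n$ gives $y_n-y_{n-1}=\beta_nx_n$, so the coefficients are unique. Hence $(e_n)$ is a cc-basis of $Y$.
\end{proof}

\begin{remark}
The constant can be moved from $T$ to the basis. Give $Y$ the matrix norms $\|y\|'=\max\{\|Qy\|,\|y\|/K\}$ induced by the embedding $y\mapsto(Qy,y/K)$ into $X\oplus_\infty Y$. At every matrix level,
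\[
\|Tx\|'=\|x\|,\qquad \|TQy\|'=\|Qy\|\le\|y\|',\qquad \|P_my\|'\le\|y\|\le K\|y\|'.
\]
So a separable operator space with the $K$-CBAP is completely isometric to a completely contractively complemented subspace of a space with a cb-basis satisfying $\sup_m\|P_m\|_{cb}\le K$. The whole section applies to real or complex Banach spaces, with the operator norm in place of the cb-norm. There it gives the theorem of Mujica and Vieira \cite{MV} with $\varepsilon=0$.
\end{remark}

\begin{remark}
A discrete group $\Gamma$ is weakly amenable exactly when $C_r^*(\Gamma)$ has the CBAP \cite{Ha2}. For countable $\Gamma$, Theorem \ref{th:frame} therefore recovers the characterization in \cite{LR} of weak amenability by the existence of a cb-frame for $C_r^*(\Gamma)$.
\end{remark}

\section{An operator space that embeds in no space with a cb-basis}

Liu and Ruan also showed that the Hilbertian operator space of Oikhberg and Ricard \cite{OR} is not completely isomorphic to a subspace of any space with a cb-basis. If one does not ask for a Hilbertian example, the standard slice map argument (compare \cite[Section 12.4]{BO}) supplies one quickly. Recall that a $C^*$-algebra $A$ is \emph{exact} if, for every $C^*$-algebra $B$ and every closed two-sided ideal $J$ with quotient map $q$, the kernel of
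\[
\id\otimes q:A\otimes_{\min}B\to A\otimes_{\min}(B/J)
\]
is $A\otimes_{\min}J$. Wassermann \cite{Wa} proved that the separable $C^*$-algebra $C^*(\F_2)$ is not exact.

\begin{theorem}
If a $C^*$-algebra $A$ is completely isomorphic to a subspace of an operator space $Z$ with the CBAP, then $A$ is exact. In particular, $C^*(\F_2)$ is not completely isomorphic to a subspace of any operator space with a cb-basis or a cb-frame.
\end{theorem}

\begin{proof}
Let $V:A\to Z$ be the embedding, and let $(\Phi_\alpha)$ be a net of finite-rank maps witnessing the CBAP of $Z$. Take $w\in A\otimes_{\min}B$ with $(\id\otimes q)w=0$, and put $v=(V\otimes\id)w$. The elements $(\Phi_\alpha\otimes\id)v$ converge to $v$. Each is a finite sum $\sum_i z_i\otimes b_i$ with linearly independent $z_i$ and is annihilated by $\id\otimes q$, so all its $b_i$ lie in $J$. Hence $v\in Z\otimes_{\min}J$.

Let $L_\beta:B\to J$ be the left multiplications by a contractive approximate unit of $J$. Then $(\id\otimes L_\beta)v\to v$. The map $V\otimes\id$ is bounded below and intertwines the maps $\id\otimes L_\beta$, so $(\id\otimes L_\beta)w\to w$. Therefore $w\in A\otimes_{\min}J$.
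\end{proof}

\end{document}
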